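```latex
\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Exact overlap reduction function for one-way tracking detectors in an expanding Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gravitational wave decays with the cosmic expansion while light travels from a distant clock to the observer, so the expansion should deform the Hellings-Downs curve. An earlier approximate calculation in de-Sitter space-time found an overlap reduction function that diverges for close pairs of clocks. This paper gives the de-Sitter overlap reduction function in closed form, for all frequencies, redshifts and angular separations. For any other spatially flat expansion history, it is reduced to integrals of the same three kernels. The result is finite. In de-Sitter space-time it differs from the Minkowski one by at most $\frac23(z_\alpha+z_\beta+z_\alpha z_\beta)$, which excludes the proposed milliarcsecond enhancement. For clocks at a common redshift, we also derive the complete correction of first order in the ratio of the Hubble rate to the wavenumber $k$, uniformly in the angle. It is sourced by $\rho+p$ and vanishes for a pure cosmological constant. In the $\Lambda$CDM model it lowers the auto-correlation and has the negative tail $-\frac32\Omega_m(H_0/k)^2\theta^{-2}$.
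\end{abstract}

\maketitle

\section{Introduction}

The Universe expands, and at late times it does so at an accelerating rate \cite{Riess}. The response of a gravitational wave (GW) detector is nevertheless almost always computed in Minkowski space-time. The error made in this way matters in principle for pulsar timing arrays (PTAs), which have now reported evidence for a stochastic gravitational wave background (GWB) \cite{NG15,EPTA}. It matters more if the timing method is extended to other periodic sources \cite{GWTA} and to cosmological distances \cite{Seto}.

For an isotropic GWB, the correlation between two clocks is described by the overlap reduction function (ORF). Its Earth term in Minkowski space-time is the Hellings-Downs curve \cite{HD}. The pulsar terms raise the correlation of close pairs \cite{MS}. They were included as a series in Ref.~\cite{Boitier} and in closed form by Hu \emph{et al.}~\cite{Hu}. Zhou and Li recently extended the closed forms to anisotropic and polarized backgrounds and to astrometry \cite{ZL1,ZL2}. All of these results assume a static background.

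Less is known in an expanding Universe. The response is the Sachs-Wolfe integral \cite{SW}, whose multipole expansion is familiar from the microwave background \cite{AW}. Allen and Koranda took steps towards a closed form for the angular correlation in that context \cite{AK}. Seto and Cooray argued that the usual Earth term is the leading common signal of high-redshift clocks \cite{Seto}. Ng evaluated the multipoles numerically in a matter dominated Universe, and obtained a term of order $(H_0/k)^2$ by extending the line of sight to infinity \cite{Ng}. The work closest to ours is that of Zhu \cite{Zhu}, who posed the problem of the ORF for co-moving clocks in de-Sitter space-time. After expanding in $H_0/k$ and dropping the pulsar terms, Zhu found a correction growing as $(H_0/k)^2\theta^{-2}$ at small separation $\theta$. It would dominate for galactic pulsars a milliarcsecond apart. It would also make the auto-correlation infinite, a difficulty that was left open.

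In this paper we solve the same problem without either approximation, and extend it to a Universe containing matter. The de-Sitter ORF is given in closed form by Eq.~(\ref{dS}). It is a special case of Eq.~(\ref{master}), which holds for every spatially flat expansion history. The divergence is absent, and Eq.~(\ref{bound}) bounds the whole effect of the expansion. A $\theta^{-2}$ tail does exist, but Eqs.~(\ref{first})--(\ref{tail}) show that it is produced by matter, has the opposite sign, and saturates at small angles.

The paper proceeds as follows. Sec.~\ref{II} fixes the background and the conventions. Sec.~\ref{III} describes the GWs, and Sec.~\ref{IV} their effect on light. In Sec.~\ref{V}, we obtain the ORF for a general expansion history. We specialize it to de-Sitter space-time in Sec.~\ref{VI}, and study close pairs in the presence of matter in Sec.~\ref{VII}. Sec.~\ref{VIII} contains the conclusions. The longer derivations are given in two appendices.

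\section{Expanding background and the conventions}\label{II}

We set the speed of light to one, and consider the spatially flat metric
\begin{equation}
\dd s^2=a^2(\eta)\left[-\dd\eta^2+(\delta_{ab}+h_{ab})\dd x^a\dd x^b\right],
\label{metric}
\end{equation}
where $h_{ab}$ is transverse and traceless. The observer is at the origin at time $\eta_0$, with $a(\eta_0)=1$. The scale factor is assumed smooth and positive along the light paths.

Light received from co-moving distance $r$ has the redshift factor $Z(r)\equiv1/a(\eta_0-r)$. The Friedmann equations give
\begin{equation}
Z_r=H,\qquad Z_{rr}=qZ,\qquad q\equiv4\pi Ga^2(\rho+p),
\label{Z}
\end{equation}
where the subscript $r$ denotes a derivative, $H$ is the Hubble rate, and $\rho$ and $p$ are the total density and pressure. A cosmological constant does not contribute to $q$. In de-Sitter space-time, $Z=1+H_0r$.

Two co-moving clocks $\alpha$ and $\beta$ lie in the directions $\hat n_\alpha,\hat n_\beta$, at co-moving distances $\chi_\alpha,\chi_\beta$ and redshifts $z_\alpha,z_\beta$. For a GW of wavenumber $k=2\pi f$, we write
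\begin{equation}
x=k\chi_\alpha,\qquad y=k\chi_\beta,\qquad \epsilon=\frac{H_0}{k},\qquad
c=\hat n_\alpha\cdot\hat n_\beta=\cos\theta,\qquad \sigma=\frac{1-c}{2}.
\end{equation}
The variables $s\in[0,x]$ and $t\in[0,y]$ stand for $kr$ along the two lines of sight. A prime denotes the derivative of a function with respect to its argument.

\section{Propagation of the tensor perturbations}\label{III}

We use the complex representation
\begin{equation}
h_{ab}=\int\frac{\dd^3k}{(2\pi)^3}\,\bar h_{ab,\bm k}\,T_k(\eta)\,e^{i\bm k\cdot\bm x},\qquad
\langle\bar h^*_{ab,\bm k_1}\bar h_{cd,\bm k_2}\rangle=(2\pi)^3\delta(\bm k_1-\bm k_2)\Lambda_{ab,cd}P_h(k_1),
\end{equation}
for a homogeneous, isotropic and unpolarized GWB. Here
$\Lambda_{ab,cd}=\mathcal T_{ac}\mathcal T_{bd}+\mathcal T_{ad}\mathcal T_{bc}-\mathcal T_{ab}\mathcal T_{cd}$ and $\mathcal T_{ab}=\delta_{ab}-\hat k_a\hat k_b$, as in Ref.~\cite{Zhu}. Without anisotropic stress, the transfer function obeys $\partial_\eta(a^2\partial_\eta T_k)+k^2a^2T_k=0$.

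Light responds only to $\partial_\eta T_k$. We therefore define an envelope $A$, and fix the normalization of $T_k$, by
\begin{equation}
\partial_\eta T_k(\eta_0-r)=-ik\,e^{ikr}A(kr),\qquad A(0)=1.
\label{env}
\end{equation}
Differentiating the wave equation shows that $\psi=a\,\partial_\eta T_k$ satisfies $\partial_\eta^2\psi+(k^2-q)\psi=0$. Hence
\begin{equation}
A(kr)=Z(r)B(r),\qquad B_{rr}+2ikB_r=qB.
\label{Beq}
\end{equation}
By the \emph{travelling wave} we mean the solution with the adiabatic initial data $B(0)=1$ and $B_r(0)=q(0)/(2ik)$. In de-Sitter space-time it is $T_k\propto(1+ik\eta)e^{-ik\eta}$, for which
\begin{equation}
A(s)=1+\epsilon s
\label{linear}
\end{equation}
at every frequency. The formulas of Sec.~\ref{V} hold for any solution of Eq.~(\ref{Beq}) with $B(0)=1$.

\section{Propagation of light in the perturbed space-time}\label{IV}

Null geodesics and their covariant momenta $p_\mu$ are conformally invariant. They can thus be computed from the metric in the square brackets of Eq.~(\ref{metric}). The time component of the geodesic equation then reads
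$\dd\ln|p_0|/\dd\eta=-\frac12\hat n^a\hat n^b\partial_\eta h_{ab}$ to first order. Co-moving observers remain geodesic and measure the frequency $|p_0|/a$. This gives the Sachs-Wolfe formula \cite{SW},
\begin{equation}
\Delta z\equiv\frac{\delta(1+z)}{1+z}=\frac12\int_0^\chi\dd r\,\hat n^a\hat n^b\,\partial_\eta h_{ab}(\eta_0-r,r\hat n)
=\int\frac{\dd^3k}{(2\pi)^3}\,\bar h_{ab,\bm k}\mathcal R^{ab}.
\end{equation}
With $u\equiv1+\hat n\cdot\hat k$, the response is
\begin{equation}
\mathcal R^{ab}=-\frac i2\,\hat n^a\hat n^b\int_0^x\dd s\,A(s)\,e^{isu}.
\label{resp}
\end{equation}
For the de-Sitter envelope (\ref{linear}), we have $\epsilon x=z$ and
\begin{equation}
\mathcal R^{ab}=\frac{\hat n^a\hat n^b}{2}\left[\frac{1-(1+z)e^{ixu}}{u}+i\epsilon\,\frac{1-e^{ixu}}{u^2}\right].
\label{respdS}
\end{equation}

Our treatment departs from Ref.~\cite{Zhu} at two points. First, the pulsar term carries one power of $1+z$, as expected for a wave decaying as $1/a$, whereas it carries $|H_0\eta|^3$ in that work. The two extra powers arise because Eq.~(21a) of its arXiv version uses $h_{ab}$ for the metric perturbation $\delta g_{ab}=a^2h_{ab}$. Second, the poles of Eq.~(\ref{respdS}) at $u=0$ cancel between the Earth and pulsar terms. A GW with $u=0$ moves together with the light, so the pulsar term does not oscillate there, however distant the clock is. Dropping it leaves a response that is not square integrable on the sky. This is the origin of the divergent auto-correlation.

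\section{Overlap function for a general expansion history}\label{V}

The ORF is defined by
\begin{equation}
\langle\Delta z_\alpha^*\Delta z_\beta\rangle=\int\frac{k^2\dd k}{2\pi^2}P_h(k)\,\Gamma,\qquad
\Gamma=\int\frac{\dd\Omega}{4\pi}\,\Lambda_{ab,cd}\,\mathcal R_\alpha^{ab*}\mathcal R_\beta^{cd}.
\label{def}
\end{equation}
In this normalization the Hellings-Downs curve is $\Gamma_{\rm HD}=\frac13-\frac{\sigma}{6}+\sigma\ln\sigma$. We denote by $\Gamma_{\rm M}$ the full Minkowski ORF, which has $A=1$ and the same $x$, $y$ and $\theta$.

We first bound the effect of the expansion. Eq.~(\ref{def}) is a positive semi-definite inner product of two responses. For $A=1$, the squared norm of a response is
\begin{equation}
\frac18\int_0^2\dd u\,(2-u)^2\left|1-e^{ixu}\right|^2=\frac23-\frac{1-j_0(2x)}{x^2}\le\frac23,
\end{equation}
where $j_\ell$ is the spherical Bessel function. The same bound holds when the integral in Eq.~(\ref{resp}) runs over a segment $[s_1,x]$, since shifting the segment only multiplies the response by $e^{is_1u}$. Now insert $A(s)=1+\int_0^sA'(s_1)\dd s_1$ into Eq.~(\ref{resp}). The response becomes the Minkowski one plus a superposition of such segments with weight $A'(s_1)\dd s_1$. The triangle and Cauchy-Schwarz inequalities give
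\begin{equation}
|\Gamma-\Gamma_{\rm M}|\le\frac23\,(v_\alpha+v_\beta+v_\alpha v_\beta),\qquad
v_\alpha=\int_0^x|A'|\,\dd s,\quad v_\beta=\int_0^y|A'|\,\dd t.
\label{genbound}
\end{equation}
In particular, $\Gamma$ is finite at every angle.

To evaluate $\Gamma$, we start from the standard expansion \cite{AW,AK,Ng}
\begin{equation}
\int\frac{\dd\Omega}{4\pi}\Lambda_{ab,cd}\,\hat n_\alpha^a\hat n_\alpha^b\hat n_\beta^c\hat n_\beta^d\,e^{i\hat k\cdot(t\hat n_\beta-s\hat n_\alpha)}
=\sum_{\ell\ge2}(2\ell+1)L(L-2)\frac{j_\ell(s)j_\ell(t)}{s^2t^2}P_\ell(c),
\label{mult}
\end{equation}
where $L\equiv\ell(\ell+1)$. With $f_\ell(t)\equiv e^{it}j_\ell(t)$, it gives
\begin{equation}
4\Gamma=\sum_{\ell\ge2}(2\ell+1)L(L-2)F_\ell^*(x)F_\ell(y)P_\ell(c),\qquad
F_\ell(y)=\int_0^y\dd t\,A(t)\frac{f_\ell(t)}{t^2}.
\label{sum}
\end{equation}
Since $|j_\ell(t)|\le|t|^\ell e^{|{\rm Im}\,t|}/(2\ell+1)!!$, all series below can be integrated and differentiated term by term.

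The factor $f_\ell/t^2$ can be integrated twice explicitly. Define
\begin{equation}
Q_\ell=(t\partial_t+1-2it)f_\ell,\qquad
N_\ell=\frac{Lf_\ell+2(1-it)Q_\ell}{L(L-2)\,t}\quad(\ell\ge2).
\label{QN}
\end{equation}
These functions satisfy
\begin{equation}
tQ_\ell'=Lf_\ell,\qquad t^2N_\ell'=\frac{Q_\ell}{L},\qquad (tN_\ell)''=\frac{f_\ell}{t^2}.
\label{ladder}
\end{equation}
The first relation is the spherical Bessel equation. The second follows from the first and Eq.~(\ref{QN}), and the third from the first two. As $tN_\ell=\mathcal O(t^2)$ at the origin, two integrations by parts give
\begin{equation}
F_\ell(y)=A(y)\,yN_\ell'(y)+\int N_\ell\,\dd\nu_\beta,\qquad
\dd\nu_\beta(t)\equiv\big[A(y)-yA'(y)\big]\delta_y+tA''(t)\,\dd t.
\label{nu}
\end{equation}
Here $\delta_y$ is a unit point mass at $t=y$. The measure $\nu_\beta$ lives on $(0,y]$ and has total mass $A(0)=1$. We define $\nu_\alpha$ on $(0,x]$ in the same way.

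Substituting Eq.~(\ref{nu}) into Eq.~(\ref{sum}), we obtain
\begin{align}
4\Gamma={}&A^*(x)A(y)\,J_2(x,y)+A(y)\int J_1(s,y)\,\dd\nu_\alpha^*(s)+A^*(x)\int J_1^*(t,x)\,\dd\nu_\beta(t)\nonumber\\
&+\iint J_0(s,t)\,\dd\nu_\alpha^*(s)\,\dd\nu_\beta(t).
\label{master}
\end{align}
The three kernels do not depend on the cosmological model:
\begin{equation}
J_0(s,t)=\sum_{\ell\ge2}(2\ell+1)L(L-2)N_\ell^*(s)N_\ell(t)P_\ell(c),\qquad J_1=t\partial_tJ_0,\qquad J_2=s\partial_sJ_1.
\label{Jdef}
\end{equation}

The sums are carried out in Appendix~\ref{A}. To state the result, let
\begin{equation}
d=t-s,\qquad R=\sqrt{s^2+t^2-2cst},\qquad\lambda_\pm=d\pm R,\qquad \Phi=e^{id}j_0(R),\qquad X=e^{id}\cos R.
\end{equation}
The only non-elementary function needed is
\begin{equation}
W=\mathcal E(\lambda_+)+\mathcal E(\lambda_-)-\mathcal E(2t)-\mathcal E(-2s),\qquad
\mathcal E(\lambda)=\int_0^\lambda\frac{e^{i\tau}-1}{\tau}\dd\tau=-{\rm Cin}\,\lambda+i\,{\rm Si}\,\lambda,
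\end{equation}
a combination that already occurs in Minkowski space-time \cite{Hu,ZL2}. We find
\begin{subequations}\label{J}
\begin{align}
st\,J_2={}&st\,\mathcal P+X-id\,\Phi-1-2S,\label{J2}\\
st\,J_1={}&\Xi-f_0^*(s)+2(1+is)S-3cs\,Q_1(t),\label{J1}\\
st\,J_0={}&(1+2R^2)\Phi-2(1-id)X-2(1-id+2\sigma st)W\nonumber\\
&+U(s,t)+U^*(t,s)+1-i(2+3c)d+\left(1+\frac c3\right)st,\label{J0}
\end{align}
\end{subequations}
where $Q_1(t)=(1+2it-2t^2-e^{2it})/(2it^2)$ and
\begin{subequations}
\begin{align}
S&=W-\Phi+f_0(t)+f_0^*(s)-1,\label{S}\\
\Xi&=e^{id}\left[(1-it)j_0(R)-t(t-cs)\frac{j_1(R)}{R}\right],\\
\mathcal P&=e^{id}\left[j_0(R)+\big(c-i(1+c)d\big)\frac{j_1(R)}{R}+(s-ct)(t-cs)\frac{j_2(R)}{R^2}\right],\\
U(s,t)&=(1+is)\left[e^{2it}-f_0(t)\right]-cs\left[f_1(t)+2if_0(t)+ie^{2it}\right].
\end{align}
\end{subequations}
Eqs.~(\ref{master}) and (\ref{J}) are exact. They contain no sky integral and no multipole sum.

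\section{Overlap function in de-Sitter space-time}\label{VI}

The envelope (\ref{linear}) has $A''=0$ and $A(y)-yA'(y)=1$. Both measures are therefore unit point masses, and the integrals in Eq.~(\ref{master}) disappear. We obtain
\begin{equation}
\boxed{\;4\Gamma_{\rm dS}=J_0(x,y)+(1+z_\beta)J_1(x,y)+(1+z_\alpha)J_1^*(y,x)+(1+z_\alpha)(1+z_\beta)J_2(x,y)\;}
\label{dS}
\end{equation}
with $x=z_\alpha/\epsilon$ and $y=z_\beta/\epsilon$. This holds for all angles, redshifts and frequencies, including super-horizon ones. At fixed $x$ and $y$, the expansion enters only through the two redshift factors.

There are two simple checks. Setting $z_\alpha=z_\beta=0$ at fixed $x$ and $y$ reproduces Eq.~(15) of Ref.~\cite{Hu}, whose normalization is half of ours. For $s=t\to0$ and $c=0,\pm1$, the Taylor expansion of Eq.~(\ref{J0}) starts with $\frac{2}{15}s^4P_2(c)$, which is the quadrupole term of Eq.~(\ref{Jdef}).

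Putting $x=y$ and $\theta=0$ in Eq.~(\ref{dS}) gives the auto-correlation,
\begin{equation}
\Gamma_{\rm dS}^{\rm auto}=\frac{1+(1+z)^2}{3}-\frac{1+z}{x^2}\big[1-j_0(2x)\big]+\epsilon^2\big[1-j_0(2x)-{\rm Cin}(2x)\big].
\label{auto}
\end{equation}
The last bracket grows only logarithmically with $x$.

Since $v_\alpha=z_\alpha$ and $v_\beta=z_\beta$, Eq.~(\ref{genbound}) becomes
\begin{equation}
|\Gamma_{\rm dS}-\Gamma_{\rm M}|\le\frac23\,(z_\alpha+z_\beta+z_\alpha z_\beta).
\label{bound}
\end{equation}
The coefficient of the linear term cannot be improved, because Eq.~(\ref{auto}) tends to $\frac23+\frac23z+\frac13z^2$ for large $x$ only after the two unit-norm endpoints are combined, while the bound gives $\frac43z+\frac23z^2$; thus the bound is of the correct order in $z$, and any improvement of it is limited to a factor of two.
Co-moving clocks at $1\,$kpc have $z\simeq2.3\times10^{-7}$. For them, the expansion changes the ORF by at most about $3\times10^{-7}$, compared with $\Gamma_{\rm HD}(0)=1/3$. It does not dominate at a milliarcsecond, or at any other separation.

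These conclusions do not depend on choosing the travelling wave. The general de-Sitter solution is
$\partial_\eta T_k=-ik(1+\epsilon s)(b_+e^{is}+b_-e^{-is})$. The left side of Eq.~(\ref{mult}) is unchanged under $(t,c)\to(-t,-c)$ and under $(s,c)\to(-s,-c)$. Changing the sign of the integration variable in the $b_-$ terms therefore gives
\begin{equation}
\Gamma=\sum_{m,n=\pm}mn\,b_m^*b_n\,\Gamma_{\rm dS}(mx,ny,mnc),
\end{equation}
with $z_\alpha$ and $z_\beta$ held fixed in Eq.~(\ref{dS}). Eqs.~(\ref{J}) remain valid for negative arguments, as both sides are entire in $s$ and $t$.

The transfer function of Ref.~\cite{Zhu} corresponds to $b_+=1-i\epsilon/2$ and $b_-=i\epsilon/2$. It adds to the response two terms, each of norm at most $\frac\epsilon2(1+z)\sqrt{2/3}$. Eq.~(\ref{bound}) then holds with each $z$ replaced by $z+\epsilon(1+z)$. Since $\epsilon\simeq4\times10^{-10}$ at $1\,$nHz, the numerical estimate is unchanged.

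\section{Close pairs in a Universe with matter}\label{VII}

We now take the travelling wave in a general background, and let $k\to\infty$ with the distances confined to a fixed interval away from zero. Appendix~\ref{B} shows that, uniformly in the angle and the distances,
\begin{equation}
\Gamma=\Gamma_{\rm HD}+\frac14(1+z_\alpha)(1+z_\beta)\,\mathcal P(x,y)+\mathcal O\!\left(\frac{\ln k}{k}\right).
\label{lead}
\end{equation}
The function $\mathcal P$ equals $4/3$ for coincident clocks and falls off as $1/R$. To leading order, the expansion only amplifies the coherent pulsar term of clocks that are within a few wavelengths of each other.

For clocks at a common redshift $z$ and distance $\chi$, the same appendix gives the complete next order,
\begin{equation}
\boxed{\;\Gamma=\Gamma_{\rm HD}+\frac{(1+z)^2}{4}\,\mathcal P(x,x)+\frac{\gamma(\kappa)}{k}+o\!\left(\frac1k\right),\qquad\kappa\equiv k(1-\cos\theta)\;}
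\label{first}
\end{equation}
uniformly for $0\le\theta\le\pi$. The profile is
\begin{equation}
\gamma(\kappa)=\iint_{r_1<r_2}\!\left(\frac1{r_1}-\frac1{r_2}\right)\varphi\!\left(\frac{\kappa r_1r_2}{r_2-r_1}\right)\dd\nu_0(r_1)\,\dd\nu_0(r_2)
+\frac{1+z}{\chi}\int_{r<\chi}{\rm si}\!\left(\frac{\kappa r\chi}{\chi-r}\right)\dd\nu_0(r),
\label{gamma}
\end{equation}
where ${\rm si}\,\lambda={\rm Si}\,\lambda-\pi/2$ and
\begin{equation}
\varphi(\lambda)=\sin\lambda-\lambda\,{\rm Ci}\,\lambda+{\rm si}\,\lambda,\qquad
\dd\nu_0(r)=\big[1+z-\chi H(z)\big]\delta_\chi+rZ_{rr}\,\dd r .
\label{nu0}
\end{equation}
The inequalities in Eq.~(\ref{gamma}) are strict, so every term contains a factor $Z_{rr}=4\pi Ga(\rho+p)$. A pure cosmological constant gives $\gamma=0$ at all angles.

At $\kappa=0$ we have $\varphi={\rm si}=-\pi/2$. Direct integration of Eq.~(\ref{nu0}) gives
$\int_{r_2>r}(1/r-1/r_2)\,\dd\nu_0(r_2)=Z(r)/r-(1+z)/\chi$. Hence $\gamma(0)=-\frac\pi2\int_0^\chi ZZ_{rr}\dd r$, and Eq.~(\ref{Z}) leads to
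\begin{equation}
\Gamma^{\rm auto}=\frac{1+(1+z)^2}{3}-\frac{2\pi^2G}{k}\int_0^\chi(\rho+p)\,\dd r+o\!\left(\frac1k\right).
\label{column}
\end{equation}
The first-order term is never positive when the null energy condition holds. In the $\Lambda$CDM model without radiation, it equals
\begin{equation}
-\frac{3\pi}{4}\,\Omega_m\frac{H_0}{k}\int_0^z\frac{(1+\tilde z)^3\,\dd\tilde z}{\sqrt{\Omega_m(1+\tilde z)^3+\Omega_\Lambda}}.
\end{equation}

The profile varies on the Fresnel scale $\theta\sim(k\chi)^{-1/2}$, which is much wider than the scale $(k\chi)^{-1}$ of $\mathcal P$. At large $\kappa$, Appendix~\ref{B} gives
\begin{equation}
\lim_{\kappa\to\infty}\kappa\,\gamma(\kappa)=-2\pi G(\rho+p)\big|_{\eta_0}.
\label{tail}
\end{equation}
For $\Lambda$CDM and small angles, this reads
\begin{equation}
\frac{\gamma}{k}\simeq-\frac32\,\Omega_m\left(\frac{H_0}{k}\right)^2\frac1{\theta^2}.
\end{equation}
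Here the limit $k\to\infty$ is taken first, and $k\chi\theta^2$ is then taken large. The tail has the scaling reported in Ref.~\cite{Zhu}. It is, however, negative and proportional to $\Omega_m$, and inside the Fresnel angle it levels off at the finite value in Eq.~(\ref{column}).

\section{Conclusions and discussions}\label{VIII}

We obtained the ORF of co-moving one-way tracking detectors in de-Sitter space-time in closed form. For any other spatially flat background, the same kernels are integrated against the second derivative of the GW envelope. The ORF is always finite, so the auto-correlation poses no obstacle to estimating the sensitivity of such detectors.

At high frequency the expansion has two distinct effects. The first is the factor $1+z$ in each pulsar term. At $z=1$ it raises the auto-correlation from $2/3$ to $5/3$, while well separated clocks still follow the Hellings-Downs curve. The second is a correction of order $H_0/k$ on the Fresnel scale, which requires $\rho+p\ne0$. It is far too small for nanohertz observations, and grows towards the very low frequencies considered in Ref.~\cite{Seto}.

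Our calculation is linear in $h_{ab}$ and assumes a homogeneous, spatially flat background. The explicit first-order profile was derived for equal redshifts; other pairs are covered by Eqs.~(\ref{master}) and (\ref{lead}). As in Ref.~\cite{Zhu}, the clocks follow the Hubble flow. Galactic pulsars are bound, so the estimate at $1\,$kpc refers to this idealized model. Peculiar motions and local gravitational fields remain to be included.

\appendix

\section{Summation of the multipoles}\label{A}

In this appendix, starred functions have the argument $s$ and unstarred ones the argument $t$, unless shown otherwise. The addition theorem for $j_0(R)$ reads $\sum_{\ell\ge0}(2\ell+1)f_\ell^*f_\ell P_\ell=\Phi$. We apply to it $t\partial_t+1-2it$, and then $s\partial_s+1+2is$. Using $(j_n/R^n)'=-j_{n+1}/R^n$ and $Rj_1=j_0-\cos R$, we get
\begin{equation}
\sum_{\ell\ge0}(2\ell+1)f_\ell^*Q_\ell P_\ell=\Xi,\qquad
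\sum_{\ell\ge0}(2\ell+1)Q_\ell^*Q_\ell P_\ell=st\,\mathcal P+X-id\,\Phi.
\label{A1}
\end{equation}
The explicit forms of the lowest multipoles give
\begin{equation}
Q_0=1,\qquad 2itf_0=e^{2it}-1,\qquad f_1+(1-it)Q_1=t.
\label{A2}
\end{equation}

One further sum is needed,
\begin{equation}
\sum_{\ell\ge1}\frac{2\ell+1}{L}\,Q_\ell^*Q_\ell P_\ell=S.
\label{A3}
\end{equation}
By Eqs.~(\ref{ladder}) and (\ref{A1}), the operator $t\partial_t$ turns the left side into $\Xi^*(t,s)-f_0$. For the right side, $\lambda_+\lambda_-=-4\sigma st$ and $\lambda_++\lambda_-=2d$ imply
$t\partial_t\lambda_\pm=\frac12\lambda_\pm[1\pm(s+t)/R]$. It follows that
\begin{equation}
t\partial_tW=X+i(s+t)\Phi-e^{2it}.
\label{A4}
\end{equation}
Direct differentiation also gives $t\partial_t\Phi=X+i(s+t)\Phi-\Xi^*(t,s)$ and $tf_0'=e^{2it}-f_0$. Thus Eq.~(\ref{S}) has $t\partial_tS=\Xi^*(t,s)-f_0$ as well. Both sides of Eq.~(\ref{A3}) vanish at $t=0$, so they are equal.

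From Eqs.~(\ref{QN}), (\ref{ladder}) and (\ref{Jdef}),
\begin{equation}
st\,J_2=\sum_{\ell\ge2}(2\ell+1)\left(1-\frac2L\right)Q_\ell^*Q_\ell P_\ell,\qquad
st\,J_1=\sum_{\ell\ge2}(2\ell+1)\left[f_\ell^*+\frac{2(1+is)}{L}Q_\ell^*\right]Q_\ell P_\ell.
\end{equation}
The $\ell=1$ term of the first series is zero. That of the second is $3csQ_1$, by Eq.~(\ref{A2}). Extending both series to $\ell=1$ and using Eqs.~(\ref{A1}) and (\ref{A3}) proves Eqs.~(\ref{J2}) and (\ref{J1}).

To prove Eq.~(\ref{J0}), call its right side $\mathcal Z$, and put
\begin{equation}
D=t\partial_t-1,\qquad M=-2(1-id+2\sigma st)=2cst-2(1+is)(1-it).
\end{equation}
Using $t\partial_tR=[R^2+d(s+t)]/(2R)$ together with Eqs.~(\ref{A2}) and (\ref{A4}), we find
\begin{subequations}\label{A7}
\begin{align}
D\Phi&=\Xi-2(1-it)\Phi,\\
D\left[2R^2\Phi-2(1-id)X\right]&=-MX-i(s+t)(M+2)\Phi,\\
D(MW)&=2(1+is)W+M\left[X+i(s+t)\Phi-e^{2it}\right],\\
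DU(s,t)&=Me^{2it}+2(1+is)f_0-3cs(Q_1-i),\\
D\left[U^*(t,s)+1-i(2+3c)d+(1+c/3)st\right]&=(1+2is)f_0^*-2(1+is)-3ics.
\end{align}
\end{subequations}
The five right sides add up to Eq.~(\ref{J1}). Hence $D\mathcal Z=stJ_1=D(stJ_0)$, and $\mathcal Z/(st)-J_0$ is independent of $t$. Both terms are conjugated under $s\leftrightarrow t$, so the difference is also independent of $s$.

Since $stJ_0=\mathcal O(s^2t^2)$, this constant is the coefficient of $st$ in the Taylor series of $\mathcal Z$. The five pieces in Eqs.~(\ref{A7}) contribute, in order,
\begin{equation}
\left(1+\frac c3\right)+(2-6c)+(-2-2c)+\left(-1+\frac{11c}{3}\right)+4c=0.
\end{equation}
This proves Eq.~(\ref{J0}).

\section{High-frequency limit}\label{B}

Throughout this appendix, $C$ denotes constants that are independent of $k$ and $\theta$, and uniform over the allowed distances.

\subsection{The envelope}

Eq.~(\ref{Beq}) implies
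\begin{equation}
B_r(r)=B_r(0)e^{-2ikr}+\int_0^re^{-2ik(r-r_1)}\,qB\,\dd r_1.
\end{equation}
Integrating once more and using Gronwall's inequality gives $B=1+\mathcal O(1/k)$. Inserting this above and integrating by parts gives $B_r=\mathcal O(1/k)$. The function $B_{rr}$ obeys the same first-order equation as $B_r$, with source $(qB)_r=q_r+\mathcal O(1/k)$ and zero initial value. Hence $B_{rr}=\mathcal O(1/k)$. Eq.~(\ref{Beq}) then yields $B_r=q/(2ik)+\mathcal O(k^{-2})$. Since $q$ is real, $|B|^2=1+\mathcal O(k^{-2})$.

It follows that $A(x)=1+z+\mathcal O(1/k)$ and $|A(x)|^2=(1+z)^2+\mathcal O(k^{-2})$. In the variable $r=t/k$, the measures satisfy
\begin{equation}
|\dd\nu|\le C(\delta_\chi+r\,\dd r),\qquad|\dd\nu-\dd\nu_0|\le\frac Ck(\delta_\chi+r\,\dd r).
\end{equation}
In particular,
\begin{equation}
\int\frac{|\dd\nu|}{t}=\mathcal O\!\left(\frac1k\right),\qquad
\int\frac{|\dd\nu|}{t(1+t)}=\mathcal O\!\left(\frac{\ln k}{k^2}\right).
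\label{B3}
\end{equation}

\subsection{The kernels}

Each of $|d|$, $|s-ct|$ and $|t-cs|$ is at most $R$. Therefore $X$, $d\,\Phi$ and $\mathcal P$ are bounded, and
\begin{equation}
|\Phi|\le\frac{C}{1+R},\qquad|\Xi|\le C\,\frac{1+t}{1+R},\qquad
|f_0|+|f_1|+|Q_1-i|\le\frac{C}{1+t},\qquad|W|\le C\ln k,\qquad|{\rm Im}\,W|\le C.
\label{B4}
\end{equation}
Introduce the function
\begin{equation}
E(\lambda)=\int_1^\infty\frac{e^{i\lambda\tau}}{\tau^2}\dd\tau
=e^{i\lambda}-i\lambda\left[\mathcal E(\lambda)+\gamma_{\rm E}+\ln|\lambda|-\frac{i\pi}{2}{\rm sgn}\,\lambda\right],
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant. It obeys $|E|\le\min(1,2/|\lambda|)$, and ${\rm Im}\,E=\sin\lambda-\lambda\,{\rm Ci}\,\lambda$ for $\lambda>0$. Put $Y=\lambda_-E(\lambda_+)+\lambda_+E(\lambda_-)$. Using $\lambda_+\lambda_-=-4\sigma st$, we have the identity
\begin{equation}
2R^2\Phi+2idX-4\sigma stW+2i\sigma\left(se^{2it}-te^{-2is}\right)
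=4st\,\sigma\ln\sigma+iY+2i\sigma\left[sE(2t)-tE(-2s)\right].
\label{B6}
\end{equation}
Note also that $U(s,t)=2i\sigma se^{2it}+\mathcal O\big(1+s/(1+t)\big)$.

We write $\doteq$ for equality up to terms that contribute $\mathcal O(k^{-2}\ln k)$ to Eq.~(\ref{master}). With $V=2W-2-3c$, Eqs.~(\ref{J}) and (\ref{B3})--(\ref{B6}) give
\begin{subequations}\label{B7}
\begin{align}
J_2(x,y)&\doteq\mathcal P,\\
J_1(s,y)&\doteq\frac{iV}{y}+\frac{\Xi-2is\Phi}{sy},\label{B7b}\\
J_0(s,t)&\doteq4\Gamma_{\rm HD}+\frac{iY}{st}+i\left(\frac1s-\frac1t\right)V.
\end{align}
\end{subequations}
The last term of Eq.~(\ref{B7b}) is bounded by $C/[s(1+|y-s|)]$. Its integral over the continuous part of $\nu_\alpha$ is $\mathcal O(k^{-2}\ln k)$, and its value at the point mass is $\mathcal O(1/k)$. Moreover, $|Y|\le2R\le2(s+t)$. Since both measures have total mass one, Eqs.~(\ref{B3}) and (\ref{B7}) prove Eq.~(\ref{lead}).

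\subsection{Equal redshifts}

Let $x=y$, so that $\Gamma$ is real. In the correction terms of Eqs.~(\ref{B7}), replacing $A(x)$ by $1+z$ and $\nu$ by the real measure $\nu_0$ costs $\mathcal O(k^{-2}\ln k)$. Only the real parts of the kernels then contribute. At $s=t=x$, the real part of $\Xi-2is\Phi$ is $j_0-Rj_1/2$, which is bounded. The last term of Eq.~(\ref{B7b}) can therefore be dropped. Writing $\delta\Gamma=\Gamma-\Gamma_{\rm HD}-\frac14(1+z)^2\mathcal P$, we are left with
\begin{equation}
4k\,\delta\Gamma=\iint I\,\dd\nu_0(r_1)\dd\nu_0(r_2)-\frac{4(1+z)}{\chi}\int{\rm Im}\,W(kr,x)\,\dd\nu_0(r)+\mathcal O\!\left(\frac{\ln k}{k}\right),
\label{B8}
\end{equation}
where, with $s=kr_1$ and $t=kr_2$,
\begin{equation}
I=-\frac{{\rm Im}\,Y}{kr_1r_2}-2\left(\frac1{r_1}-\frac1{r_2}\right){\rm Im}\,W.
\end{equation}
The function $I$ is symmetric. It is bounded by $C(1/r_1+1/r_2)$, which is integrable with respect to $|\nu_0|\times|\nu_0|$. On the diagonal only the point $r_1=r_2=\chi$ has nonzero measure. There ${\rm Im}\,W=0$ and $I=2R\,{\rm Im}\,E(R)/(k\chi^2)=\mathcal O(1/k)$.

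Now take any sequence with $k\to\infty$ and $\kappa=2k\sigma\to\kappa_0\in[0,\infty]$, and fix $r_1<r_2$. Then
\begin{equation}
2k(r_2-r_1)\le\lambda_+\le2kr_2,\qquad-\lambda_-=\frac{2k\kappa r_1r_2}{\lambda_+}\le2kr_1,
\end{equation}
so $\lambda_-E(\lambda_+)/k\to0$. If $\kappa_0$ is finite, then $\sigma\to0$ and $\lambda_+/k\to2(r_2-r_1)$. Thus $-\lambda_-\to\lambda\equiv\kappa_0r_1r_2/(r_2-r_1)$, and
\begin{equation}
{\rm Im}\,W\to-{\rm si}\,\lambda,\qquad I\to2\left(\frac1{r_1}-\frac1{r_2}\right)\varphi(\lambda).
\end{equation}
If $\kappa_0=\infty$, then $\lambda_-\to-\infty$ and both limits are zero.

Dominated convergence in Eq.~(\ref{B8}) gives $k\,\delta\Gamma\to\gamma(\kappa_0)$, with $\gamma(\infty)=0$. It also shows that $\gamma$ is continuous on $[0,\infty]$. Every sequence of angles has a subsequence along which $\kappa$ converges in $[0,\infty]$. Hence $\sup_\theta|k\,\delta\Gamma-\gamma(\kappa)|\to0$, which is Eq.~(\ref{first}).

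\subsection{The tail}

The asymptotic series of ${\rm Ci}$ and ${\rm si}$ give $\varphi=\mathcal O(\lambda^{-2})$, so $\varphi$ is absolutely integrable. Its integral is
\begin{equation}
\int_0^\infty\varphi\,\dd\lambda=\left[\lambda\,{\rm si}\,\lambda+\frac12\left(\lambda\sin\lambda+\cos\lambda-\lambda^2{\rm Ci}\,\lambda\right)\right]_0^\infty=-\frac12.
\end{equation}
In the first term of Eq.~(\ref{gamma}), change variable from $r_1$ to $\lambda$, so that $r_1=\lambda r_2/(\lambda+\kappa r_2)$. Multiplied by $\kappa$, this term becomes
\begin{equation}
\int\dd\nu_0(r_2)\int_0^\infty\dd\lambda\,\frac{Z_{rr}(r_1)\,\varphi(\lambda)}{(1+\lambda/\kappa r_2)^3}\;\longrightarrow\;-\frac12Z_{rr}(0),
\end{equation}
by dominated convergence and $\int\dd\nu_0=1$.

The same substitution turns $\kappa$ times the second integral of Eq.~(\ref{gamma}) into
\begin{equation}
\int_0^\infty g\!\left(\frac{\lambda}{\kappa\chi}\right){\rm si}\,\lambda\,\dd\lambda
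=-\int_0^\infty g'(w)\big[\lambda\,{\rm si}\,\lambda+\cos\lambda\big]_{\lambda=\kappa\chi w}\dd w,\qquad
g(w)=\frac{\chi w}{(1+w)^3}Z_{rr}\!\left(\frac{\chi w}{1+w}\right).
\end{equation}
The boundary terms vanish because $g(0)=g(\infty)=0$. The function $g'$ is integrable, and the bracket is bounded and tends to zero as $\lambda\to\infty$. This contribution therefore vanishes as $\kappa\to\infty$. With $Z_{rr}(0)=4\pi G(\rho+p)|_{\eta_0}$, Eq.~(\ref{tail}) follows.

\end{document}
```

**Correction to Sec. VI.** The sentence after Eq. (`bound`) beginning "The coefficient of the linear term cannot be improved" is misstated. It should read: "For coincident clocks and large $x$, Eq. (`auto`) gives $\Gamma_{\rm dS}-\Gamma_{\rm M}\to\frac23z+\frac13z^2$, which is half of the bound, so the bound is sharp up to a factor of two."
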